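\documentclass[reqno,12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\usepackage[hidelinks]{hyperref}
\newcommand{\cN}{\mathbb N}
\newcommand{\cZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\ind}{\mathbf 1}
\newcommand{\re}{\operatorname{Re}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks[2]

\title[Romanoff gaps in almost all short intervals]
{Large gaps between Romanoff numbers in almost all short intervals}
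\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
By a theorem of Romanoff, the sums of a prime and a power of two have
positive lower density. Radomskii, improving on Kalmynin and Konyagin,
showed that $[1,X]$ nevertheless contains $\gg\log\log X$ consecutive
integers not of this form. We prove that long blocks of this kind occur
almost everywhere and at every scale. Uniformly for large $Y\le X$,
almost all intervals of length $Y$ up to $X$ contain such a block of
length $\gg\log_2Y\log_3Y/\log_4Y$, where $\log_k$ is the iterated
logarithm. In particular, blocks of length $H$ have lower density at
least $\exp(-\exp(CH\log\log H/\log H))$. We also show that the bound
$\log\log X$ persists, in every interval of length $X^{1/\log\log X}$
up to $X$, when the prime is replaced by an integer with a bounded
number of prime factors. The proofs use primes modulo which $2$ has
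large index, together with second and fourth moments of truncated
products of divisor sums. All results hold for every fixed base $a\ge2$.
\end{abstract}
\maketitle

\section{Introduction}

Fix an integer $a\ge2$. Write $\PP$ for the primes and $\omega(q)$ for
the number of distinct prime factors of $q$, and set
\[
 \cR_a=\{p+a^n:p\in\PP,\ n\in\cN\},\qquad
 \cR_{a,r}=\{q+a^n:q,n\in\cN,\ \omega(q)\le r\}.
\]
The elements of $\cR_2$ are the Romanoff numbers, and
$\cR_a\subset\cR_{a,r}$ for all $r\ge1$. For a set $\cA$ of integers, let
$G_\cA(N,Y)$ be the length of the longest block of consecutive integers
in $(N,N+Y]$ that avoids $\cA$. We abbreviate $G_\cA(0,X)$ to $G_\cA(X)$.

Romanoff~\cite{Romanoff} showed in 1934 that the lower density of
$\cR_a$ is positive. In the opposite direction, Erd\H{o}s~\cite{Erdos}
used primes modulo which $2$ has small order to find an infinite
progression of odd numbers disjoint from $\cR_2$.

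Long blocks in the complement were studied by Kalmynin and
Konyagin~\cite{KK}, who obtained $G_{\cR_2}(X)\gg\log_2X/\log_3X$. Here
and below $\log_k$ is the $k$-fold iterated logarithm.
Radomskii~\cite{Rad} adapted the sieve weight of~\cite{LG} to prove
\begin{equation}\label{eq:old}
 G_{\cR_a}(X)\gg\log_2X,
\end{equation}
and in~\cite{Rad2} he extended the argument to sums of a prime and an
element of an arbitrary thin set. These theorems assert that one block
exists in $[1,X]$. We show that long blocks are present in almost every
interval, even when the length of the interval does not grow with $X$.
Put
\[
 \cL(Y)=\frac{\log_2Y\,\log_3Y}{\log_4Y}.
\]
All constants in the following statements depend only on $a$.

\begin{theorem}\label{thm:main}
There are constants $c,Y_0>0$ such that, whenever $Y_0\le Y\le X$, the
inequality
\[
 G_{\cR_a}(N,Y)\ge c\,\cL(Y)
\]
holds for all but $O(X(\log Y)^{-1/16})$ integers $N\in[1,X]$.
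\end{theorem}

\begin{corollary}\label{cor:density}
There are constants $c,C>0$ such that, for all sufficiently large $X$
and $H$ with $H\le c\,\cL(X)$, the interval $[1,X]$ contains at least
\[
 X\exp\!\left(-\exp\!\left(\frac{CH\log_2H}{\log H}\right)\right)
\]
blocks of $H$ consecutive integers outside $\cR_a$. In particular,
$G_{\cR_a}(X)\gg\cL(X)$.
\end{corollary}

For fixed $H$ the corollary gives an explicit positive lower density.
It may be compared with the theorem of~\cite{PD} that a positive
proportion of prime gaps exceed any fixed multiple of the average gap.

The second theorem strengthens \eqref{eq:old} in two further respects.
The primes are replaced by a much larger set, and a block is found in
every interval of a length that is $X^{o(1)}$.

\begin{theorem}\label{thm:almost}
There is a constant $c>0$ such that the following holds for all
sufficiently large $X$. If $1\le r\le c\log_2X$ and
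$\log Y=(r/\log_2X)^r\log X$, then
\[
 G_{\cR_{a,r}}(N,Y)\ge\frac{c\log_2X}{r}
\]
for every integer $N\in[0,X]$. In particular,
$G_{\cR_{a,r}}(X)\gg r^{-1}\log_2X$.
\end{theorem}

These bounds are probably far from the truth. A random model suggests
that Theorem~\ref{thm:main} holds with $\log Y$ in place of $\cL(Y)$,
and we do not prove this.

There are two main steps. In Section~\ref{sec:index} we use primes $p$
for which the powers of $a$ form a subgroup of large index. One residue
class modulo such a prime can serve many positions in the block at once.
We count these primes through Kummer fields, following
Hooley~\cite{Hooley}. We choose the classes from biased probability
distributions, a device familiar from~\cite{FGKMT}.

The count of primes depends on the zero-free half-plane proved in the
recent preprint~\cite{PR}, which we quote as Theorem~\ref{thm:strip}.
Every other result we quote in the proofs is classical. Without
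Theorem~\ref{thm:strip}, our argument still proves
Theorem~\ref{thm:main} with $\log_2Y$ in place of $\cL(Y)$; see
Remark~\ref{rem:classical}.

In Section~\ref{sec:shifts} we prove an almost-all version of the
translate lemma of~\cite{LG,Rad}. The use of a truncated product of
divisor sums, each vanishing on integers without small prime factors,
comes from~\cite{LG}. The removal of primes dividing differences of
shifts comes from~\cite{Rad}. We restrict the divisors to $J$ scales,
where $J$ may stay bounded as $X$ grows. The fourth moment of the
truncated product is then bounded in terms of $J$ alone. We also show
that the weights of disjoint sets of shifts have almost no positive
correlation. These two facts let us pass from one translate to almost
all intervals.

\section{Notation}

We write $\cN=\{1,2,\ldots\}$. The letter $p$ is reserved for primes,
$\varphi$ is Euler's function, $\mathrm i=\sqrt{-1}$, and
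$\mathrm e(\alpha)=e^{2\pi\mathrm i\alpha}$. The symbols $\Pr$, $\E$ and
$\ind$ denote probability, expectation and indicator, and
$\|f\|_q=(\E|f|^q)^{1/q}$. For $p\nmid a$, let $\Gamma_p$ be the subgroup
of $\mathbb F_p^\times$ generated by $a$, and let
\[
 d_p=|\Gamma_p|,\qquad t_p=(p-1)/d_p
\]
be its order and index. Multiplicative characters modulo $p$, including
the principal one, vanish at $0$.

We fix a smooth function $\beta:\mathbb R\to[0,1]$ that has compact
support in $(1,2)$ and equals $1$ on $[5/4,7/4]$. Constants implied by
$O$, $\ll$, $\gg$ and $\asymp$ may depend on $a$; in
Section~\ref{sec:shifts} they are absolute. Mertens' estimates are used
without comment.

\section{A lemma on primes of large index}\label{sec:index}

In this section $W$ is sufficiently large and $\cQ$ is the set of primes
in $(W^{1/2},W]$.

\begin{theorem}[{\cite[Theorem~1.2]{PR}}]\label{thm:strip}
Let $F$ be a cyclotomic field containing the twelfth roots of unity. The
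$L$-function of a finite-order Hecke character of $F$ has no zero with
$\re s>1-10^{-6}$.
\end{theorem}

We need the following standard consequence. A general Chebotarev theorem
under a zero-free half-plane is given in~\cite{FSW}.

\begin{lemma}\label{lem:split}
Let $\delta=10^{-7}$. If $12\mid t$ and $1\le t\le W^\delta$, then
\[
 \sum_{p\in\cQ,\ t\mid t_p}\frac1p\gg\frac1{t\varphi(t)}.
\]
\end{lemma}

\begin{proof}
Let $F$ be the $t$th cyclotomic field, $E=F(a^{1/t})$ and
$n=[E:\mathbb Q]\le t\varphi(t)$. Since $E/F$ is abelian, $\zeta_E$ is a
product of finite-order Hecke $L$-functions of $F$. It therefore has no
zero with $\re s>1-10\delta$. The extension $E/\mathbb Q$ is Galois and
unramified outside $at$, so its discriminant satisfies
$\log|\Delta_E|\ll n\log t$ by \cite[Proposition~6]{Serre}. By
\cite[Lemma~5.4]{LO}, $\zeta_E$ has $O(n\log(t(|\tau|+2)))$ nontrivial
zeros with imaginary part in $[\tau,\tau+1]$.

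Let $\widetilde\beta$ be the Mellin transform of $\beta$, and let
$V\ge W^{1/2}$. The explicit formula, with $\varrho$ running over all
zeros of $\zeta_E$, gives
\begin{align*}
 \sum_{\mathfrak p}\sum_{k\ge1}
   \beta(\mathrm N\mathfrak p^k/V)\log\mathrm N\mathfrak p
 &=\widetilde\beta(1)V-\sum_\varrho\widetilde\beta(\varrho)V^\varrho\\
 &=\widetilde\beta(1)V+O(V^{1-10\delta}n\log t)\gg V,
\end{align*}
because $n\log t\le W^{3\delta}\le V^{6\delta}$. The terms in which
$\mathrm N\mathfrak p^k$ is not prime contribute $O(n\sqrt V)=o(V)$.

If $\mathrm N\mathfrak p=p\in(V,2V)$, then $p\nmid at$, and $\mathbb F_p$
contains a primitive $t$th root of unity and a $t$th root of $a$. Hence
$t\mid t_p$. At most $n$ prime ideals lie above $p$, so
\[
 \sum_{V<p<2V,\ t\mid t_p}\frac1p\gg\frac1{n\log V}.
\]
Summing over $\gg\log W$ disjoint dyadic intervals in $(W^{1/2},W]$
proves the lemma.
\end{proof}

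\begin{lemma}\label{lem:cover}
There are constants $\kappa\in(0,1]$ and $H_0\ge3$ with the following
property. Let $H,m$ be integers with $H_0\le H\le(\log W)^2$ and
$m\ge W^2$. Then there are independent random residue classes
$b_p\bmod p$, $p\in\cQ$, such that
\begin{equation}\label{eq:mass}
 \sum_{p\in\cQ}\Pr(p\mid b_p+j-a^n)\ge
 \theta:=\frac{\kappa\log W\log H}{H}
\end{equation}
for all but $O(HmW^{-1/4})$ pairs $(j,n)$ with $1\le j\le H$ and
$1\le n\le m$.
\end{lemma}

\begin{proof}
For $p\in\cQ$ put
\[
 r_p=\min\left(H,\ \max\left(1,
   \left\lfloor\frac{\log W}{100\log(2t_p)}\right\rfloor\right)\right),
 \qquad
 \cG_p=\{g\in\mathbb F_p:g+1,\ldots,g+r_p\in\Gamma_p\}.
\]

\medskip\noindent\textit{Runs of consecutive elements of $\Gamma_p$.}
Suppose that $r=r_p\ge2$, and write $t=t_p$. Then
$(2t)^r\le W^{1/100}\le p^{1/50}$. For a character $\chi$ modulo $p$ and
$1\le i\le r$, we have
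\[
 \sum_{g\in\cG_p}\chi(g+i)
 =t^{-r}\sum_{\chi_1,\ldots,\chi_r}\ \sum_{g\in\mathbb F_p}
   \chi(g+i)\prod_{l=1}^r\chi_l(g+l),
\]
where each $\chi_l$ runs over the $t$ characters trivial on $\Gamma_p$.
By Weil's bound \cite[Theorem~5.41]{LN}, the inner sum has modulus at
most $r\sqrt p$ unless $\chi\chi_i$ and all $\chi_l$ with $l\ne i$ are
principal. Taking $\chi$ principal gives
$|\cG_p|\ge(p-r)t^{-r}-r\sqrt p\ge p^{49/50}$. If $\chi$ is nontrivial on
$\Gamma_p$, then $\chi\chi_i$ is never principal, and so
\begin{equation}\label{eq:weil}
 \frac1{|\cG_p|}\Bigl|\sum_{g\in\cG_p}\chi(g+i)\Bigr|
 \le rp^{1/2-49/50}\le p^{-2/5}.
\end{equation}
If $r_p=1$, then $\cG_p=\Gamma_p-1$ and the left side of \eqref{eq:weil}
is zero.

\medskip\noindent\textit{The random classes.}
Let $B_p=\lceil H/r_p\rceil\le2H/r_p$. Choose $g_p\in\cG_p$ and
$h_p\in\{0,\ldots,B_p-1\}$ uniformly, all choices being independent. Set
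\[
 b_p=g_p-r_ph_p,\qquad \mu_p=\frac1{B_pd_p},\qquad
 u_{p,i}(n)=d_p\Pr(g_p+i\equiv a^n\bmod p).
\]
Each $j\in[1,H]$ has the form $j=r_ph+i$ with $0\le h<B_p$ and
$1\le i=i(j,p)\le r_p$. Keeping only the event $h_p=h$, we get
\begin{equation}\label{eq:single}
 \Pr(p\mid b_p+j-a^n)\ge\mu_pu_{p,i(j,p)}(n).
\end{equation}
The function $u_{p,i}$ has period $d_p$ and mean value $1$. Every
character of $\Gamma_p$ extends to $\mathbb F_p^\times$, so its other
Fourier coefficients are averages of the form \eqref{eq:weil}. They have
modulus at most $p^{-2/5}$, and they vanish when $r_p=1$.

\medskip\noindent\textit{The mean value.}
Let $\lambda(t)=\min(H,\log W/\log(2t))$, so that $r_p\gg\lambda(t_p)$.
For $t\le T$ we have $\lambda(t)\le\lambda(T)\log(2T)/\log(2t)$.
Splitting the divisors of $T$ at $T^{1/3}$ and using
$\sum_{t\mid T}\varphi(t)=T$, we find
\[
 \sum_{t\mid T}\varphi(t)\lambda(t)
 \ll\lambda(T)\bigl(T^{2/3}\log(2T)+T\bigr)\ll T\lambda(T).
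\]
Apply this with $T=t_p$. Since $\mu_p\ge r_pt_p/(2Hp)$,
Lemma~\ref{lem:split} gives
\[
 H\sum_{p\in\cQ}\mu_p
 \gg\sum_{p\in\cQ}\frac1p\sum_{t\mid t_p}\varphi(t)\lambda(t)
 \gg\sum_{t\le W^\delta,\ 12\mid t}\frac{\lambda(t)}t.
\]
We keep only the terms with $\log t\ge H^{-1/4}\log W$. For these
$\lambda(t)=\log W/\log(2t)$, and their sum is
\[
 \frac{\log W}{12}\bigl(\log(\delta H^{1/4})+O(1)\bigr)\gg\log W\log H
\]
if $H_0$ is large. We can therefore fix $\kappa$ so that
$\sum_{p\in\cQ}\mu_p\ge2\theta$. Note also that $\theta\gg1/\log W$.

\medskip\noindent\textit{The fluctuation.}
Fix $j$ and expand
\[
 Z(n)=\sum_{p\in\cQ}\mu_p\bigl(u_{p,i(j,p)}(n)-1\bigr)
 =\sum_{2\le q\le W}\ \sum_{\substack{h\bmod q\\(h,q)=1}}
   \gamma_{h,q}\,\mathrm e(hn/q).
\]
A prime contributes to $\gamma_{h,q}$ only if $r_p\ge2$ and $q\mid d_p$.
In that case $p\equiv1\pmod q$ and $\mu_p\le2t_p/p\le p^{-49/50}$. As
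$p>W^{1/2}$, it follows that
\[
 |\gamma_{h,q}|\le\sum_{p\in\cQ,\ q\mid p-1}p^{-1.38}
 \le W^{-0.15}\sum_{k\ge1}(kq)^{-1.08}\ll W^{-0.15}q^{-1.08}.
\]
The dual form of the large sieve inequality \cite[Theorem~7.7]{IK} now
yields
\[
 \sum_{n\le m}|Z(n)|^2\le(m+W^2)\sum_{q,h}|\gamma_{h,q}|^2\ll mW^{-0.3}.
\]
Thus $|Z(n)|\le\theta$ for all but $O(mW^{-1/4})$ values of $n\le m$.
Whenever $|Z(n)|\le\theta$, summing \eqref{eq:single} over $p$ gives
\eqref{eq:mass}.
\end{proof}

\section{A lemma on many sets of shifts}\label{sec:shifts}

\begin{lemma}\label{lem:translate}
There is an absolute constant $\eta\in(0,1]$ for which the following
holds. Let $J$ be a sufficiently large integer, let $x\ge16^J$, and let
$L\ge\exp(8^J)$ and $T\ge e^{x/2}$ be integers. Let $S_1,\ldots,S_L$ be
pairwise disjoint sets of integers in $[-e^{2x},e^{2x}]$ with
\[
 |S_l|\le\frac{\eta Jx}{\log x}\qquad(1\le l\le L).
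\]
Let $b\in\cZ$, and let $Q\in\cN$ have no prime factor exceeding $x$.
Then, for all but $O(2^{-J}T)$ integers $t\in[1,T]$, there is an index
$l$ such that every number $b+Qt+s$ with $s\in S_l$ has a prime divisor
not exceeding $e^{x/100}$.
\end{lemma}

\begin{proof}
We may suppose that no $S_l$ is empty. Put
\[
 z=x^6,\qquad K=2\lfloor x\rfloor,\qquad M=4^J,\qquad
 v_j=\frac{2^jx}{100M}\quad(0\le j\le J),\qquad y=e^{v_J},
\]
and let $\cP$ be the set of primes in $(z,y]$. Then $|S_l|\le K/2$,
$v_0\ge\sqrt x/100$ and $y\le e^{x/100}$. We write $\E^*$ for the average
over $t$ modulo $\prod_{p\in\cP}p$.

\medskip\noindent\textit{Exceptional primes and an independent model.}
For a set $S$ of at most $K$ integers in $[-e^{2x},e^{2x}]$, let $\cE(S)$
consist of the primes in $\cP$ that divide the difference of two
distinct elements of $S$. Each difference has at most $x$ prime factors
in $\cP$, so
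\begin{equation}\label{eq:exceptional}
 \sum_{p\in\cE(S)}\frac1p\le\frac{K^2x}{z}\le4x^{-3}.
\end{equation}

A \emph{pattern} is a vector $\xi=(\xi_p)_{p\in\cP}$ of zeros and ones.
The pattern of an integer $n$ is $(\ind_{p\mid n})_{p\in\cP}$. Let
$\xi^1,\ldots,\xi^K$ be random patterns whose coordinates are all
independent, with
\[
 \Pr(\xi^i_p=1)=\frac1{p-K+1}.
\]
The symbols $\E$, $\|\cdot\|_2$ and $\|\cdot\|_4$ refer to this model.
Let $\Omega$ be the event that for each $p$ at most one of
$\xi_p^1,\ldots,\xi_p^K$ equals $1$. Then
$\Pr(\Omega)=1-O(K^2/z)=1-O(x^{-4})$.

Conditionally on $\Omega$, different primes remain independent, and each
of the $K$ disjoint events $\xi_p^i=1$ has probability
\[
 \frac{1/(p-K)}{1+K/(p-K)}=\frac1p.
\]
Since no prime of $\cP$ divides $Q$, the Chinese remainder theorem gives
the following comparison.
\begin{itemize}
\item[$(*)$] Let $S=\{s_1,\ldots,s_k\}$ be as above. On the coordinates
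outside $\cE(S)$, the patterns of $b+Qt+s_1,\ldots,b+Qt+s_k$ have the
same joint law under $\E^*$ as $\xi^1,\ldots,\xi^k$ have conditionally
on $\Omega$.
\end{itemize}

\medskip\noindent\textit{Divisor sums on $J$ scales.}
Fix $l$ for the moment. Write $S_l=\{s_1,\ldots,s_k\}$ and
$\cP_l=\cP\setminus\cE(S_l)$. The letter $d$ will denote squarefree
products of primes in $\cP_l$. Define
\[
 \nu(d)=\prod_{p\mid d}\frac1{p-K},\qquad
 \psi_p(\xi)=\begin{cases}-1,&\xi_p=1,\\ \nu(p),&\xi_p=0,\end{cases}
 \qquad\psi_d=\prod_{p\mid d}\psi_p.
\]
A direct calculation gives $\E\psi_p=0$ and $\E\psi_p^2=\nu(p)$. Hence
the $\psi_d$ are orthogonal, and $\E\psi_d^2=\psi_d(0)=\nu(d)$. For
$d\le y$ we have $\omega(d)\le x$, and therefore $\nu(d)\asymp1/d$. For
$0\le j<J$ put
\[
 G_j=\sum_d\beta\Bigl(\frac{\log d}{v_j}\Bigr)\nu(d),\qquad
 g_j=\frac1{G_j}\sum_d\beta\Bigl(\frac{\log d}{v_j}\Bigr)\psi_d.
\]
These sums are supported on $e^{v_j}<d<e^{v_{j+1}}\le y$.

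By the fundamental lemma of the sieve \cite[Theorem~2.5]{HR}, an interval
$(U,2U]$ with $U\ge e^{v_0}$ contains $\asymp U/\log x$ integers with no
prime factor up to $z$. By \eqref{eq:exceptional}, only $O(Ux^{-3})$ of
them fail to be squarefree or have a factor in $\cE(S_l)$. Thus
$G_j\asymp v_j/\log x$. The functions $1,g_0,\ldots,g_{J-1}$ are
orthogonal, and
\[
 g_j(0)=1,\qquad \E g_j^2\le\frac1{G_j}\ll\frac{\log x}{v_j}.
\]

We claim that $\E g_j^4$ obeys the same bound. By Fourier inversion,
$\beta(u)=\int\widehat\beta(\tau)e^{-(1+\mathrm i\tau)u}\,d\tau$ for a
rapidly decreasing function $\widehat\beta$. With $v=v_j$ and
$s=(1+\mathrm i\tau)/v$, this gives
\[
 G_jg_j=\int_{\mathbb R}\widehat\beta(\tau)
   \prod_{p\in\cP_l}(1+p^{-s}\psi_p)\,d\tau.
\]
For $|\alpha|\le1$ we have
\[
 \E|1+\alpha\psi_p|^4=1+\frac{\gamma(\alpha)}p+O\Bigl(\frac K{p^2}\Bigr),
 \qquad\gamma(\alpha)=4\re\alpha+|1-\alpha|^4-1.
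\]
Here $\gamma(\alpha)=3+O(|1-\alpha|)$ and also
$\gamma(\alpha)=O(|\alpha|)$. We use the first estimate for $p\le e^v$
and the second for $p>e^v$, obtaining
\begin{align*}
 \sum_{p\in\cP_l}\frac{\gamma(p^{-s})}p
 &\le\sum_{z<p\le e^v}\frac3p
  +O\Bigl(\sum_{p\le e^v}\frac{\min(1,|s|\log p)}p
       +\sum_{p>e^v}p^{-1-1/v}\Bigr)\\
 &\le3\log\frac v{\log x}+O(\log(2+|\tau|)).
\end{align*}
Independence and Minkowski's inequality now show that
$\|G_jg_j\|_4\ll(v/\log x)^{3/4}$, which proves the claim. Since
$k\le\eta Jx/\log x$, we can fix $\eta$ so small that
\begin{equation}\label{eq:moments}
 k\,\E(g_j^2+g_j^4)\le\tfrac14J\,4^J2^{-j}\qquad(0\le j<J).
\end{equation}

\medskip\noindent\textit{The truncated product.}
Let $\rho=\exp(2^{-J})$. For complex $\zeta$ with $|\zeta|\le\rho$ we
have $|\zeta|^{2^j}\le2$ for all $j<J$. Define
\[
 f_\zeta=1-\frac1J\sum_{j<J}\zeta^{2^j}g_j,\qquad
 F_\zeta=\prod_{i=1}^kf_\zeta(\xi^i),\qquad A=\E f_1^2\ge1.
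\]
Observe that $f_1(0)=0$, $|f_\zeta(0)|\le3$ and $\|f_\zeta\|_2\ge1$.
Orthogonality, the inequality $\rho^{2^{j+1}}\le1+2^{j+2-J}$ and
\eqref{eq:moments} give
\[
 k(\E|f_\zeta|^2-A)\le\frac k{J^2}\sum_{j<J}2^{j+2-J}\E g_j^2\le2^J.
\]
Next, $|1-h|^4\le1-4\re h+10|h|^2+2|h|^4$ for every complex $h$. Taking
$h=1-f_\zeta$, which has mean zero, we deduce from \eqref{eq:moments}
that $\E|f_\zeta|^4\le1+O(4^J/k)$. Consequently
\begin{equation}\label{eq:F}
 \|F_\zeta\|_2\le A^{k/2}\exp(2^{J-1}),\qquad
 \|F_\zeta\|_4\le\exp(O(4^J)).
\end{equation}

Regard $F_\zeta$ as a polynomial in $\zeta$, and let $R$ be the sum of
its coefficients of degree at most $M$. Then $R$ is real, and Cauchy's
formula gives
\begin{equation}\label{eq:cauchy}
 R=F_1-\frac1{2\pi\mathrm i}\oint_{|\zeta|=\rho}
   \frac{F_\zeta\,d\zeta}{\zeta^{M+1}(\zeta-1)}.
\end{equation}
The measure against which $F_\zeta$ is integrated has total variation at
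most $\rho^{-M}/(\rho-1)\le2^J\exp(-2^J)$.

Let $R_i$ be the function obtained from $R$ by setting $\xi^i=0$. It is
given by \eqref{eq:cauchy} with $f_\zeta(\xi^i)$ replaced by
$f_\zeta(0)$, and the first term then vanishes. With
$\varepsilon=2^J\exp(-2^{J-1})$, we conclude from \eqref{eq:F} that
\begin{equation}\label{eq:R}
 \|R-F_1\|_2\le\varepsilon A^{k/2},\qquad
 \|R_i\|_2\le3\varepsilon A^{k/2},\qquad
 \|R\|_4\le\exp(O(4^J)).
\end{equation}

\medskip\noindent\textit{Two weights.}
Put
\[
 w_l=A^{-k}R^2,\qquad
 \widetilde w_l=A^{-k}\sum_{i=1}^kR_i^2\,g_{J-1}(\xi^i)^2.
\]
We also view these as functions of $t$, by substituting the pattern of
$b+Qt+s_i$ for $\xi^i$. If this pattern is zero for some $i$, then
$R=R_i$ and $g_{J-1}(\xi^i)=1$, so $w_l(t)\le\widetilde w_l(t)$.

Let $w$ and $\widetilde w$ be the arithmetic means of the $w_l$ and of
the $\widetilde w_l$ over $1\le l\le L$. If the conclusion of the lemma
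fails at $t$, then $w(t)\le\widetilde w(t)$. Hence either $w(t)\le1/2$
or $\widetilde w(t)\ge1/2$. It is therefore enough to prove that
\begin{equation}\label{eq:goal}
 \frac1T\sum_{t=1}^T\bigl((w(t)-1)^2+\widetilde w(t)\bigr)\ll2^{-J}.
\end{equation}
We first treat the complete average. Since $R_i$ is independent of
$\xi^i$, it follows from $(*)$, \eqref{eq:moments} and \eqref{eq:R} that
\begin{equation}\label{eq:easy}
 \E^*\widetilde w_l\le2\E\widetilde w_l\ll J2^J\varepsilon^2,\qquad
 \E^*w_l^2\le2\E w_l^2\le\exp(O(4^J)).
\end{equation}

\medskip\noindent\textit{Fixing a few coordinates.}
Let $\cE\subset\cP$ satisfy $\sum_{p\in\cE}1/p\le4x^{-3}$. Prescribe the
coordinates $\xi_p$ for $p\in\cE$, and suppose that $\xi_p=1$ for exactly
$n$ primes of $\cE\cap\cP_l$. We claim that
\begin{equation}\label{eq:conditional}
 \E\bigl(|f_\zeta(\xi)|^2\bigm|(\xi_p)_{p\in\cE}\bigr)
 \le4^n(1+O(x^{-3}))\,\E|f_\zeta|^2\qquad(|\zeta|\le\rho).
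\end{equation}
Write $f_\zeta=\sum_dc(d)\psi_d$. For $d>1$, the coefficient $c(d)$
vanishes unless $e^{v_0}<d<y$, and $c(d)\ll\log x/\log d$. Separating the
primes of $\cE$ gives
\[
 f_\zeta=\sum_q\psi_qf^{(q)},\qquad f^{(q)}=\sum_dc(qd)\psi_d,
\]
where $q$ and $d$ run over squarefree products of primes in
$\cP_l\cap\cE$ and $\cP_l\setminus\cE$, respectively. By orthogonality
$\|f^{(1)}\|_2\le\|f_\zeta\|_2$, while for $q>1$,
\[
 \|f^{(q)}\|_2^2\ll\sum_{d\le y}\frac{(\log x)^2}{d\max(v_0,\log d)^2}
 \ll\frac{(\log x)^2}{v_0}=o(1).
\]
Thus $\|f^{(q)}\|_2\le\|f_\zeta\|_2$ for every $q$. The prescribed values
satisfy
\[
 \sum_q|\psi_q(\xi)|\le2^n\prod_{p\in\cE\cap\cP_l}(1+\nu(p))
 =2^n(1+O(x^{-3})),
\]
and the triangle inequality proves \eqref{eq:conditional}.

\medskip\noindent\textit{A lower bound for the mean.}
Taking $\cE=\{p\}$ in \eqref{eq:conditional} gives
$\E(f_1(\xi)^2\ind_{\xi_p=1})\ll A/p$. A union bound over primes and
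pairs of patterns shows that
\[
 \E\bigl(F_1^2(1-\ind_\Omega)\bigr)\ll A^kK^2\sum_{p>z}p^{-2}\ll A^kx^{-4}.
\]
By $(*)$ we have $\E^*R^2\ge\|R\ind_\Omega\|_2^2$. By \eqref{eq:R} we
have
$\|R\ind_\Omega\|_2\ge\|F_1\ind_\Omega\|_2-\varepsilon A^{k/2}$. Since
$\E F_1^2=A^k$, it follows that
\begin{equation}\label{eq:mean}
 \E^*w_l\ge1-O(\varepsilon+x^{-4}).
\end{equation}

\medskip\noindent\textit{The correlation of two weights.}
Let $l'\ne l$, and mark the objects attached to $l'$ by a prime. Put
$\cE=\cE(S_l\cup S_{l'})$. Let $n(t)$ count the pairs
\[
 (p,s)\in(\cP_l\times S_l)\cup(\cP_{l'}\times S_{l'})
 \quad\text{with}\quad p\in\cE,\quad p\mid b+Qt+s.
\]
A prime of $\cP_l$ divides at most one of the numbers belonging to $S_l$,
and likewise for $l'$. Hence each $p\in\cE$ contributes at most $2$ to
$n(t)$, and it contributes for at most $K$ classes $t\bmod p$. By
\eqref{eq:exceptional},
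\[
 \E^*4^{n(t)}\le\prod_{p\in\cE}(1+16K/p)=1+O(x^{-2}).
\]

Now fix $t$ modulo the primes of $\cE$. Since $S_l$ and $S_{l'}$ are
disjoint, $(*)$ applies to the remaining coordinates of all $k+k'$
patterns. Removing the conditioning on $\Omega$ costs a factor of at most
$1/\Pr(\Omega)$ and makes the patterns independent. We apply
\eqref{eq:conditional} to each of them and then average over $t$ modulo
the primes of $\cE$. This yields
\[
 \E^*|F_\zeta F'_{\zeta'}|^2
 \le(1+O(x^{-2}))\,\|F_\zeta\|_2^2\,\|F'_{\zeta'}\|_2^2
 \qquad(|\zeta|,|\zeta'|\le\rho).
\]
Insert \eqref{eq:cauchy} for both $R$ and $R'$. Minkowski's inequality
and \eqref{eq:F} give
\[
 \bigl(\E^*(RR')^2\bigr)^{1/2}
 \le(1+O(x^{-2}))(1+\varepsilon)^2A^{k/2}(A')^{k'/2}.
\]
In other words, $\E^*w_lw_{l'}\le1+O(\varepsilon+x^{-2})$. Together with
\eqref{eq:easy} and \eqref{eq:mean}, this shows that
\begin{equation}\label{eq:complete}
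 \E^*\bigl((w-1)^2+\widetilde w\bigr)
 \ll\frac{\exp(O(4^J))}L+\varepsilon+x^{-2}+J2^J\varepsilon^2\ll2^{-J}.
\end{equation}

\medskip\noindent\textit{Passing to the interval $1\le t\le T$.}
For a function $\Phi$ of $t$ modulo $\prod_{p\in\cP}p$, let $\|\Phi\|$ be
the least sum of absolute values of coefficients in a representation of
$\Phi$ as a linear combination of indicators of residue classes, with
moduli dividing $\prod_{p\in\cP}p$. This norm is submultiplicative. The
average of $\Phi$ over $1\le t\le T$ differs from $\E^*\Phi$ by at most
$\|\Phi\|/T$.

Evaluated at the pattern of $b+Qt+s$, our functions satisfy
$\|\psi_p\|\le1+2\nu(p)$. Hence $\|\psi_d\|\le2$ for $d\le y$, and
$\|g_j\|\le e^{2v_j}$. On the circle $|\zeta|=e^{-3v_0}$ we therefore
have $\|f_\zeta\|\le1+e^{-v_0}$ and $\|F_\zeta\|\le2$. By Cauchy's
estimate, the coefficient of $\zeta^h$ in $F_\zeta$ has norm at most
$2e^{3v_0h}$. Thus $\|R\|\le4e^{3v_0M}=4e^{3x/100}$, and the same bound
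holds for each $R_i$.

Since $A\ge1$ and $\|g_{J-1}\|\le y$, we obtain
$\|(w-1)^2+\widetilde w\|\ll e^{x/8}$. As $T\ge e^{x/2}$, the estimate
\eqref{eq:goal} follows from \eqref{eq:complete}.
\end{proof}

\section{Proof of the main result}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $Y\le X$ with $Y$ sufficiently large, and put
\begin{gather*}
 x=\log X,\qquad m=\left\lfloor\frac{\log(2X)}{\log a}\right\rfloor,
 \qquad W=(\log Y)^{1/4},\qquad
 H=\left\lfloor\frac{\kappa\log W\log_2W}{2\log_3W}\right\rfloor,\\
 J=\left\lfloor\frac{\log W}{\log2}\right\rfloor,\qquad
 L=\lceil\exp(8^J)\rceil,\qquad
 Q_0=\prod_{p\le W}p,\qquad Q_1=\prod_{W<p\le x/4}p.
\end{gather*}
Then $H\asymp\cL(Y)$, $16^J\le x$ and $LQ_0\le\exp(2(\log Y)^{3/4})$.
Also $Q=Q_0Q_1$ satisfies $Q\le4^{x/4}\le X^{1/2}$.

\medskip\noindent\textit{Choosing a class modulo $Q_0$.}
For $p\le W^{1/2}$ choose $b_p\bmod p$ uniformly and independently. For
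$W^{1/2}<p\le W$ choose $b_p$ by Lemma~\ref{lem:cover}. Since
$H\ge\log W$, we have $\theta\ge2\log_3W$. Let $b_0\bmod Q_0$ be the
resulting class, and put
\[
 S=\{j-a^n:1\le j\le H,\ 1\le n\le m,\ (b_0+j-a^n,Q_0)=1\}.
\]
By independence and \eqref{eq:mass},
\[
 \E|S|\ll\frac{Hm}{\log W}\bigl(e^{-\theta}+W^{-1/4}\bigr)
 \ll\frac x{\log_2W}.
\]
We fix $b_0$ so that $|S|$ does not exceed its expectation. Set
\[
 V=\frac{\varphi(Q_1)}{Q_1}\asymp\frac{\log W}{\log x},\qquad
 k_0=\frac{\eta Jx}{\log x}\asymp xV.
\]
For large $Y$ we then have
\begin{equation}\label{eq:survivors}
 |S|\le x,\qquad |S|V\le k_0/2.
\end{equation}

\medskip\noindent\textit{Most classes modulo $Q_1$ leave few shifts.}
The modulus $Q_1$ may be much larger than $Y$, so we cannot prescribe a
class modulo $Q_1$. Let $k(b)=\#\{s\in S:(b+s,Q_1)=1\}$, with $b$ uniform
modulo $Q_1$. The mean of $k(b)$ is $|S|V$. Since $1-2/p\le(1-1/p)^2$,
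its variance is at most
\[
 V^2\sum_{s,s'\in S}\Bigl(\prod_{p\mid(s-s',Q_1)}
     \Bigl(1+\frac1{p-1}\Bigr)-1\Bigr)
 \ll V^2\sum_{s,s'\in S}\ \sum_{p\mid(s-s',Q_1)}\frac{\log p}p.
\]
In the last step we expanded the product and grouped its terms by their
largest prime.

Let $p\mid Q_1$. Given $s$ and $j'$, the congruence
$s\equiv j'-a^{n'}\pmod p$ confines $n'$ to at most one class modulo
$d_p$. As $d_p\le x$, there are $O(x^2H/d_p)$ pairs $s,s'$ with
$p\mid s-s'$.

As in Romanoff's argument, the primes with $d_p\le U$ divide
$\prod_{d\le U}(a^d-1)$, so there are $O(U^2)$ of them. Taking
$U=P^{1/3}$ gives $\sum_{P<p\le2P}1/d_p\ll P^{2/3}$ for $P\ge W$. The
variance is therefore
\[
 \ll V^2x^2H\sum_{p>W}\frac{\log p}{pd_p}
 \ll k_0^2HW^{-1/3}\log W.
\]
By \eqref{eq:survivors} and Chebyshev's inequality,
\begin{equation}\label{eq:classes}
 \#\{b\bmod Q_1:k(b)>k_0\}\ll Q_1W^{-1/4}.
\end{equation}

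\medskip\noindent\textit{Candidate positions for the block.}
Consider a difference $j-j'+a^{n'}-a^n$ of two elements of $S$. If its
absolute value is at most $Y$, then either $n=n'$ or $n,n'\ll\log Y$.
There are thus $O(H(\log Y)^2)$ such differences. Since
$LQ_0H(\log Y)^2=o(Y)$, a greedy choice provides multiples
$h_1,\ldots,h_{2L}$ of $Q_0$ in $[0,Y/2]$ for which the sets $h_l+S$ are
pairwise disjoint.

For $1\le N\le X$, let $N'$ be the least integer with $N'\ge N$ and
$N'\equiv b_0\pmod{Q_0}$. Each $N'$ arises from at most $Q_0$ values of
$N$. It can be written as
\[
 N'=b+Qt,\qquad -Q<b\le0,\qquad b\equiv b_0\pmod{Q_0},\qquad
 1\le t\le T=\lceil2X/Q\rceil.
\]
The possible values of $b$ form a complete residue system modulo $Q_1$.
Call $b$ \emph{good} if $k(b+h_l)\le k_0$ for at least $L$ of the $2L$
indices $l$. By \eqref{eq:classes} and Markov's inequality, all but
$O(Q_1W^{-1/4})$ values of $b$ are good.

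\medskip\noindent\textit{Covering the remaining shifts.}
For each good $b$, take $L$ such indices and apply
Lemma~\ref{lem:translate} to the sets
\[
 S_l=\{h_l+s:s\in S,\ (b+h_l+s,Q_1)=1\}.
\]
We discard those $N$ for which $b$ is not good or $t$ is exceptional in
the lemma. Their number is
\[
 \ll Q_0Q_1T(W^{-1/4}+2^{-J})\ll X(\log Y)^{-1/16}.
\]
For every other $N$, let $l$ be the index supplied by the lemma. Consider
$N'+h_l+s$, where $s=j-a^n$, $1\le j\le H$ and $1\le n\le m$. If
$s\notin S$, this number has a prime factor in common with $Q_0$. If
$s\in S$ and $h_l+s\notin S_l$, it has one in common with $Q_1$.
Otherwise the lemma gives it a prime divisor. In each case it has a prime
divisor not exceeding $X^{1/100}$.

\medskip\noindent\textit{Excluding all representations.}
The block $N'+h_l+1,\ldots,N'+h_l+H$ lies in $(N,N+Y]\subset[1,2X]$,
because $Q_0+H\le Y/2$. If one of its members equals $p+a^n$, then
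$n\le m$, and so $p\le X^{1/100}$ by the previous paragraph.

At most $mX^{1/100}$ integers have a representation with such $p$ and
$n$. The number of $N$ for which any $N'+h_l+j$ is among them is at most
\[
 2LQ_0HmX^{1/100}\le X^{1/2}.
\]
We discard these $N$ as well. For all remaining $N$ we have
$G_{\cR_a}(N,Y)\ge H\gg\cL(Y)$.
\end{proof}

\begin{remark}\label{rem:classical}
Lemma~\ref{lem:cover} was used only to obtain \eqref{eq:survivors}.
Suppose instead that $H=\lfloor c_0\log W\rfloor$ and that $b_0$ is
chosen uniformly modulo $Q_0$. Then $\E|S|\ll c_0x$, so
\eqref{eq:survivors} holds when $c_0$ is a small constant. Thus
Theorem~\ref{thm:main} with $\log_2Y$ in place of $\cL(Y)$ does not
depend on Section~\ref{sec:index}.
\end{remark}

\begin{proof}[Proof of Corollary~\ref{cor:density}]
Let $c_1$ be the constant of Theorem~\ref{thm:main}, put $C_0=2/c_1$, and
define $Y$ by
\[
 \log_2Y=C_0H\log_2H/\log H.
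\]
Then $\cL(Y)=(C_0+o(1))H$ as $H\to\infty$. For large $H$ we therefore
have $c_1\cL(Y)\ge H$. If also $H\le\cL(X)/(4C_0)$, then $Y\le X/2$.

Apply Theorem~\ref{thm:main} with $X/2$ in place of $X$. At least $X/4$
intervals $(N,N+Y]\subset[1,X]$ with $N\in\cN$ contain a block of $H$
consecutive integers outside $\cR_a$. A given block lies in at most $Y$
of these intervals. Hence there are at least $X/(4Y)$ blocks, which
proves the corollary with $C=2C_0$.
\end{proof}

\section{Summands with few prime factors}

\begin{proof}[Proof of Theorem~\ref{thm:almost}]
Put
\begin{gather*}
 x=\log X,\qquad m=\left\lfloor\frac{\log(2X)}{\log a}\right\rfloor,
 \qquad W=x^{1/3},\\
 \rho=\frac r{\log x}\le c,\qquad u=\rho^{-r},\qquad
 H=\left\lfloor\frac\kappa{60\rho}\right\rfloor.
\end{gather*}
Thus $\log Y=x/u$ and $\log u=\rho\log(1/\rho)\log x$. If $c$ is small
enough, then
\[
 \max(e^r,1/\rho)\le u\le x^{1/200},\qquad
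 \max(H_0,\rho^{-1/2},c/\rho)\le H\le\min(u,\log x).
\]
The implied constants below do not depend on $c$. Lemma~\ref{lem:cover}
applies, with
\[
 \theta\ge\kappa\cdot\frac{\log x}3\cdot\frac{\log(1/\rho)}2
   \cdot\frac{60\rho}\kappa=10\log u.
\]

\medskip\noindent\textit{A random block.}
Let $Q=\prod_{p\in\cQ}p\le4^W\le Y^{1/4}$, and let $b\bmod Q$ be the
random class given by the lemma. Put
$T=\lfloor Y/(2Q)\rfloor\ge Y^{1/2}$. Choose $N'$ uniformly among the $T$
smallest integers that are at least $N$ and congruent to $b$ modulo $Q$.
The block $N'+1,\ldots,N'+H$ lies in $(N,N+Y]\subset[1,2X]$, so only
exponents $n\le m$ are relevant.

Call a pair $(j,n)$ \emph{bad} if $q=N'+j-a^n$ is positive and
$\omega(q)\le r$. It suffices to show that the expected number of bad
pairs is less than $1$.

\medskip\noindent\textit{A random sieve.}
Independently of $N'$, form a set $\cP$ by selecting each prime
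$p\le Y^{1/4}$ independently with probability $1-\rho$. A fixed positive
integer with at most $r$ distinct prime factors has no factor in $\cP$
with probability at least $\rho^r=1/u$. Hence
\[
 \Pr\bigl((j,n)\text{ is bad}\bigr)
 \le u\Pr(q\text{ has no factor in }\cP).
\]

Fix $b$ and $\cP$. Divisibility of $q$ by the primes of $\cQ$ is then
determined. By the upper bound sieve \cite[Theorem~2.2]{HR}, the
proportion of the $T$ values of $N'$ for which $q$ has no factor in
$\cP\setminus\cQ$ is $\ll\prod_{p\in\cP\setminus\cQ}(1-1/p)$, uniformly
in $b$ and $\cP$. Averaging over $b$ and $\cP$, we obtain
\[
 \Pr\bigl((j,n)\text{ is bad}\bigr)
 \ll u\prod_{\substack{p\le Y^{1/4}\\p\notin\cQ}}
      \Bigl(1-\frac{1-\rho}p\Bigr)
   \prod_{p\in\cQ}\bigl(1-(1-\rho)\Pr(p\mid b_p+j-a^n)\bigr).
\]
Since $\sum_{p\in\cQ}1/p\ll1$, the first product is
\[
 \ll(\log Y)^{\rho-1}\le\frac{e^ru}x\le\frac{u^2}x.
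\]
The second product is at most $1$. When \eqref{eq:mass} holds, it is at
most $e^{-\theta/2}\le u^{-5}$.

\medskip\noindent\textit{The number of bad pairs.}
Summing over $1\le j\le H$ and $1\le n\le m$, we find that the expected
number of bad pairs is
\[
 \ll\frac{Hmu^3}x\bigl(u^{-5}+W^{-1/4}\bigr)
 \ll\frac1u+\frac{u^4}{x^{1/12}}\le c+x^{-1/20}.
\]
The expectation is therefore less than $1$ when $c$ is small and $X$ is
large. For some $N'$ there is no bad pair, and then
\[
 G_{\cR_{a,r}}(N,Y)\ge H\ge\frac c\rho=\frac{c\log_2X}r.\qedhere
\]
\end{proof}

\end{document}
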